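\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,titlesec,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newenvironment{rlist}{\begin{enumerate}[label={\rm(\roman*)},nosep]}{\end{enumerate}}
\newenvironment{alist}{\begin{enumerate}[label={\rm(\alph*)},nosep]}{\end{enumerate}}

\titlelabel{\thetitle.\ }
\titleformat*{\section}{\normalsize\bfseries\centering}

\newcommand{\T}{\mathbb{T}}
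\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pol}{\triangleright}
\newcommand{\pre}{\triangleleft}
\newcommand{\rad}{\mathbf{n}}

\title{Abelian topological groups admitting\\ non-trivial quasi-convex null sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hausdorff abelian topological group $G$ admits a non-trivial quasi-convex null sequence if and only if its characters separate points and neither $G[2]$ nor $G[3]$ is sequentially open. This removes all compactness assumptions from the characterizations of Dikranjan and Luk\'acs, and solves a problem that they posed for (locally) precompact groups. We also determine:
\begin{alist}
\item the null sequences that have a non-trivial quasi-convex subsequence;
\item the abelian groups that contain a countably infinite compact quasi-convex set;
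\item in ZFC, the infinite values of $|pG|$ for minimal pseudocompact abelian groups $G$ of exponent $p^2$ ($p=2,3$) without non-trivial quasi-convex null sequences.
\end{alist}
\end{abstract}

\section{Introduction}

The purpose of this paper is to solve the two problems left open by Dikranjan and Luk\'acs in \cite{DL3}, and thereby to complete the description of the groups that contain an infinite quasi-convex sequence converging to zero. All topological groups are assumed to be Hausdorff.

Put $\T:=\mathbb{R}/\Z$, and let $\|t\|$ be the distance of $t\in\T$ from $0$. Real numbers also stand for their cosets in $\T$. For $m\geq 1$, set $\T_m:=\{t\in\T \mid \|t\|\leq \frac1{4m}\}$, and write $\T_+$ for $\T_1$. The group of {\em characters} (continuous homomorphisms into $\T$) of an abelian topological group $G$ is denoted by $\widehat G$. The {\em von Neumann radical} $\rad(G)$ is the intersection of their kernels, and $G$ is {\em maximally almost periodic} (MAP) if $\rad(G)=\{0\}$. Precompact, locally precompact and locally quasi-convex abelian groups are all MAP. The following analogue of convexity goes back to Vilenkin \cite{Vil}.

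\begin{definition}
Given $E\subseteq G$ and $\Phi\subseteq\widehat G$, put
\[
E^\pol:=\{\chi\in\widehat G\mid \chi(E)\subseteq\T_+\},\qquad
\Phi^\pre:=\{g\in G\mid \chi(g)\in\T_+\text{ for all }\chi\in\Phi\}.
\]
The {\em quasi-convex hull} of $E$ is $Q_G(E):=E^{\pol\pre}$, and $E$ is {\em quasi-convex} if it equals its hull. A sequence $\{x_n\}$ is called {\em quasi-convex}, respectively {\em non-trivial}, if the set $\{0\}\cup\{\pm x_n\mid n\in\N\}$ is quasi-convex, respectively infinite. It is {\em null} if $x_n\to0$.
\end{definition}

Aussenhofer showed that finite subsets of MAP groups have finite hulls (cf.~\cite{Aus}). Infinite quasi-convex null sequences were constructed in $\T$, in $\mathbb{R}$, in the $p$-adic integers, and in products of cyclic groups by Dikranjan and de Leo \cite{DdL} and by Dikranjan and Luk\'acs \cite{DL1,DL2}. Combining such examples with structure theory, the latter authors obtained the next theorem. Here $G[p]:=\{g\in G\mid pg=0\}$, and a set is {\em sequentially open} if every sequence converging to one of its points is eventually in it.

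\begin{theorem}[\cite{DL2,DL3}]\label{thm:old}
Let $G$ be an abelian topological group.
\begin{alist}
\item If $G$ is locally compact, $\omega$-bounded, or totally minimal, then it has no non-trivial quasi-convex null sequence precisely when $G[2]$ or $G[3]$ is open. For locally compact $G$, this happens precisely when $G$ has an open subgroup of the form $\Z_2^\kappa$ or $\Z_3^\kappa$.
\item If $G$ is minimal, or bounded and precompact, then it has no non-trivial quasi-convex null sequence precisely when $G[2]$ or $G[3]$ is sequentially open.
\end{alist}
\end{theorem}

The second problem of \cite{DL3} asks whether (b) is true for all (locally) precompact abelian groups. Our main result gives a positive answer, and it covers every abelian topological group.

\begin{Ltheorem}\label{thm:A}
For an abelian topological group $G$, the following are equivalent:
\begin{rlist}
\item $G$ admits a non-trivial quasi-convex null sequence;
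\item $G$ is MAP, and neither $G[2]$ nor $G[3]$ is sequentially open in $G$;
\item $G$ is MAP, and it contains a null sequence of elements of order at least $4$.
\end{rlist}
\end{Ltheorem}

Infinite order counts as ``at least $4$'' throughout. Theorem~\ref{thm:A} shows in particular that every infinite subgroup of $\T$ admits a non-trivial quasi-convex null sequence; for cyclic subgroups, this was asked in \cite[Problem~III]{DL2}.

The proof uses neither structure theory nor explicit sequences. It rests on the fact that {\em any} sequence as in (iii) becomes quasi-convex after thinning out. We write $bG$ for the Bohr compactification of $G$.

\begin{Ltheorem}\label{thm:B}
Let $G$ be a MAP abelian group, and let $\{x_n\}\subseteq G$ be a sequence of elements of order at least $4$ such that $\chi(x_n)\to0$ for every $\chi\in\widehat G$. Then there is an infinite $M\subseteq\N$ such that $\{0\}\cup\{\pm x_n\mid n\in A\}$ is quasi-convex in $G$, and even in $bG$, for every $A\subseteq M$.
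\end{Ltheorem}

The hypothesis on orders cannot be weakened: a null sequence in a MAP group has a non-trivial quasi-convex subsequence if and only if infinitely many of its terms have order at least $4$ (Corollary~\ref{cor:subseq}). Quasi-convexity that is inherited by all subsequences appears in \cite{DdL} for the lacunary sequences studied there. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sect:null}, using a selection principle established in \S\ref{sect:sel}.

Null sequences were introduced into the subject as examples of countably infinite compact quasi-convex sets. One might expect them to exist whenever such sets do. This is not so, because the primes $2$ and $3$ play different roles in the more general question.

\begin{Ltheorem}\label{thm:C}
Let $G$ be an abelian topological group, and put $H:=G/\rad(G)$. The following are equivalent:
\begin{rlist}
\item $G$ contains a countably infinite compact quasi-convex set;
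\item $\rad(G)$ is finite, $3H\neq\{0\}$, and $H[2]$ is not sequentially open in $H$.
\end{rlist}
\end{Ltheorem}

For example, the compact group $\Z_2\times\Z_3^\omega$ contains such a set, although it has no non-trivial quasi-convex null sequence. Theorem~\ref{thm:C} is proved in \S\ref{sect:count}.

The first problem of \cite{DL3} concerns groups of exponent $p^2$, where $p\in\{2,3\}$. If $\kappa^\omega=\kappa$, then by \cite[Theorem~A]{DL3} there is a minimal pseudocompact abelian group $G$ of exponent $p^2$ with $|pG|=\kappa$ that has no non-trivial quasi-convex null sequence. The problem is whether this can consistently happen when $\kappa^\omega>\kappa$. We show that the obvious necessary condition on $\kappa$ is sufficient in ZFC. Let $m(\kappa)$ denote the least size of a $G_\delta$-dense subset of $\{0,1\}^\kappa$.

\begin{Ltheorem}\label{thm:D}
For $p\in\{2,3\}$ and an infinite cardinal $\kappa$, the following are equivalent:
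\begin{rlist}
\item there is a minimal pseudocompact abelian group $G$ of exponent $p^2$ with $|pG|=\kappa$ that admits no non-trivial quasi-convex null sequence;
\item there is a pseudocompact group of cardinality $\kappa$;
\item $m(\kappa)\leq\kappa$.
\end{rlist}
\end{Ltheorem}

The closest earlier work is that of Galindo and Macario \cite{GM}. Combined with the lifting lemma of \cite{DL3}, their results yield (i) whenever $\lambda^\omega\leq\kappa\leq2^\lambda$ for some $\lambda$. This already settles the consistency question, and it gives (ii)~$\Rightarrow$~(i) under the Singular Cardinal Hypothesis. The contribution of Theorem~\ref{thm:D} is that no such assumption is needed (see Remark~\ref{rem:card}). Its proof occupies \S\ref{sect:psc}.

We do not know whether Theorem~\ref{thm:B} has the following uncountable counterpart.

\begin{problem}
Let $X$ be a set of $\aleph_1$ elements of order at least $4$ in a MAP abelian group, and suppose that each neighborhood of zero contains all but finitely many of them. Is $\{0\}\cup Y\cup-Y$ quasi-convex for some uncountable $Y\subseteq X$?
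\end{problem}

\section{Preliminaries}\label{sect:prel}

We put $\N:=\{0,1,2,\ldots\}$, and denote the order of $g$ by $o(g)$. Thus, $o(g)\geq4$ if and only if $g\notin G[2]\cup G[3]$. By translation, a subgroup $L$ of $G$ fails to be sequentially open if and only if $G\setminus L$ contains a null sequence. A straightforward induction shows that
\begin{equation}\label{eq:Tm}
\T_m=\{t\in\T\mid t,2t,\ldots,mt\in\T_+\}.
\end{equation}
In particular, $\T_+$ contains no non-zero subgroup.

For an abelian group $A$, the group $\Hom(A,\T)$ of all homomorphisms carries the topology of pointwise convergence. We use three standard facts:
\begin{itemize}[nosep]
\item homomorphisms into $\T$ extend from any subgroup of $A$ to $A$;
\item by Pontryagin duality, a subgroup of $\Hom(A,\T)$ that separates the points of $A$ is dense;
\item a MAP group $G$ is continuously included in the compact group $bG$, and the characters of $G$ are exactly the restrictions of those of $bG$.
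\end{itemize}
By the last of these, $Q_G(E)=Q_{bG}(E)\cap G$ for $E\subseteq G$. So, a subset of $G$ that is quasi-convex in $bG$ is quasi-convex in $G$.

The condition $h(F)\subseteq\T_+$ is not stable under small perturbations of $h$. We work with a variant that is.

\begin{definition}
Let $F$ be a finite subset of an abelian group $A$. We call $h\in\Hom(A,\T)$ {\em interior to $F$} if $h(F)\subseteq\T_+$, and $\|h(f)\|<\frac14$ for each $f\in F$ of infinite order.
\end{definition}

An element of finite order has only finitely many possible images in $\T$. Consequently, the homomorphisms interior to $F$ form an open subset of $\Hom(A,\T)$. The next lemma is a variant of the known fact that the hull of a finite subset of a MAP group lies in the subgroup that it generates (cf.~\cite{Aus}).

\begin{lemma}\label{lem:int}
Let $\Gamma$ be a subgroup of $\Hom(A,\T)$ that separates points, $F\subseteq A$ a finite set, and $z\in A$. Suppose that $\gamma(z)\in\T_+$ for each $\gamma\in\Gamma$ interior to $F$. Then $h(z)\in\T_+$ for each $h\in\Hom(A,\T)$ interior to $F$, and $z\in\langle F\rangle$.
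\end{lemma}

\begin{proof}
The set of all $h$ interior to $F$ with $h(z)\notin\T_+$ is open and misses the dense subgroup $\Gamma$, so it is empty. If $z\notin\langle F\rangle$, then some $h$ vanishes on $F$ but not at $z$. A suitable multiple of $h$ sends $z$ outside $\T_+$, and is interior to $F$, a contradiction.
\end{proof}

Put $I_m:=\{t\in\T_+\mid mt=0\}$ for integers $m\geq4$, and $I_\infty:=\{t\in\T\mid\|t\|<\frac14\}$. If $o(x)=m$, then $I_m$ is the set of values taken at $x$ by the homomorphisms interior to $\{x\}$.

\begin{lemma}\label{lem:cyc}
Let $x$ be an element of order $m$, where $4\leq m\leq\infty$.
\begin{alist}
\item $I_m$ meets the arc $(\frac18,\frac14]$.
\item If $k\in\Z$ and $kt\in\T_+$ for all $t\in I_m$, then $kx\in\{0,\pm x\}$.
\end{alist}
\end{lemma}

\begin{proof}
For $m=\infty$, (a) is clear, and if $|k|\geq2$, then $t=\frac{3}{8|k|}$ violates the hypothesis of (b). For finite $m$, let $l$ be the integer part of $m/4$. Then $4l\leq m\leq 4l+3<8l$, and so $\frac lm\in(\frac18,\frac14]$. In (b), one has $j\frac km\in\T_+$ for $j=1,\ldots,l$. By \eqref{eq:Tm}, $\|\frac km\|\leq\frac1{4l}<\frac2m$, that is, $k\equiv0,\pm1\pmod m$.
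\end{proof}

\section{From finite sets to convergent sequences}\label{sect:sel}

In this section, we reduce the construction of quasi-convex convergent sequences to a question about finite sets. Approximation by finite quasi-convex sets is also the idea of \cite[4.2]{DL3}, where it is carried out by means of the projections of a countable product of finite groups. In a general compact group, we use a metric on the hull instead. The following lemma is the group version of the weak$^*$ metrizability of the dual ball of a separable normed space.

\begin{lemma}\label{lem:metr}
If $C$ is a compact metrizable subset of a compact abelian group $K$, then $Q_K(C)$ is compact and metrizable.
\end{lemma}

\begin{proof}
The hull is closed, and thus compact. The space of continuous maps $C\to\T$ is separable in the uniform metric, and hence so is its subspace $\{\chi|_C\mid\chi\in\widehat K\}$. Pick a countable $\Psi\subseteq\widehat K$ whose restrictions are dense in this subspace. It suffices to show that $\Psi$ separates the points of $Q_K(C)$, for then $Q_K(C)$ embeds into $\T^\Psi$.

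Let $z,w\in Q_K(C)$ be such that $\psi(z)=\psi(w)$ for all $\psi\in\Psi$. Given $\chi\in\widehat K$ and $m\geq1$, choose $\psi\in\Psi$ with $(\chi-\psi)(C)\subseteq\T_m$. Then $j(\chi-\psi)\in C^\pol$ for $j=1,\ldots,m$. By \eqref{eq:Tm}, $\chi-\psi$ maps both $z$ and $w$ into $\T_m$, and therefore $\|\chi(z)-\chi(w)\|\leq\frac1{2m}$. As $m$ and $\chi$ were arbitrary, $z=w$.
\end{proof}

\begin{proposition}\label{prop:sel}
Let $x_n\to x$ in a compact abelian group $K$, and for $A\subseteq\N$, put
\[
S_A:=\{0,\pm x\}\cup\{\pm x_n\mid n\in A\}.
\]
Suppose that $\mathcal F$ is a family of finite quasi-convex subsets of $K$, and that:
\begin{rlist}
\item $\{0,\pm x\}\in\mathcal F$;
\item for each $F\in\mathcal F$, one has $F\cup\{\pm x_n\}\in\mathcal F$ for all large $n$;
\item for each $\chi\in\{x\}^\pol$, one has $\chi(x_n)\in\T_+$ for all large $n$.
\end{rlist}
Then there is an infinite $M\subseteq\N$ such that $S_A$ is quasi-convex in $K$ for every $A\subseteq M$.
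\end{proposition}

\begin{proof}
The set $S_\N$ is countable and compact, and so it is metrizable. By Lemma~\ref{lem:metr}, the topology of the compact set $Q:=Q_K(S_\N)$ is given by a metric $d$. We choose $n_0<n_1<\cdots$ recursively, in such a way that $S_B\in\mathcal F$ for every subset $B$ of $M_j:=\{n_i\mid i<j\}$. For $j=0$, this is (i).

Suppose that $M_j$ has been constructed, and let $B\subseteq M_j$. Since $S_B$ is quasi-convex, the open sets $\chi^{-1}(\T\setminus\T_+)$, $\chi\in S_B^\pol$, cover the compact set $\{z\in Q\mid d(z,S_B)\geq2^{-j}\}$. Thus, there is a finite $\Phi_{j,B}\subseteq S_B^\pol\subseteq\{x\}^\pol$ such that
\begin{equation}\label{eq:near}
d(z,S_B)<2^{-j}\quad\text{for all } z\in Q\cap\Phi_{j,B}^\pre.
\end{equation}
By (ii) and (iii), all large $n$ satisfy the finitely many conditions
\[
S_B\cup\{\pm x_n\}\in\mathcal F\quad(B\subseteq M_j),\qquad
x_n\in\Phi_{i,B}^\pre\quad(i\leq j,\ B\subseteq M_i).
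\]
Let $n_j$ be such an $n$ that exceeds all members of $M_j$. This completes the recursion.

Put $M:=\{n_j\mid j\in\N\}$, and let $A\subseteq M$ and $z\in Q_K(S_A)$. Fix $j$, and set $B:=A\cap M_j$. The symmetric set $\Phi_{j,B}^\pre$ contains $S_B$, as well as $x_{n_i}$ for all $i\geq j$. So $\Phi_{j,B}\subseteq S_A^\pol$, and $z\in Q\cap\Phi_{j,B}^\pre$. By \eqref{eq:near}, $d(z,S_A)\leq d(z,S_B)<2^{-j}$. Since $j$ was arbitrary and $S_A$ is closed, $z\in S_A$.
\end{proof}

\section{Groups admitting non-trivial quasi-convex null sequences}\label{sect:null}

\begin{again}{thm:A}
For an abelian topological group $G$, the following are equivalent:
\begin{rlist}
\item $G$ admits a non-trivial quasi-convex null sequence;
\item $G$ is MAP, and neither $G[2]$ nor $G[3]$ is sequentially open in $G$;
\item $G$ is MAP, and it contains a null sequence of elements of order at least $4$.
\end{rlist}
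\end{again}

\begin{again}{thm:B}
Let $G$ be a MAP abelian group, and let $\{x_n\}\subseteq G$ be a sequence of elements of order at least $4$ such that $\chi(x_n)\to0$ for every $\chi\in\widehat G$. Then there is an infinite $M\subseteq\N$ such that $\{0\}\cup\{\pm x_n\mid n\in A\}$ is quasi-convex in $G$, and even in $bG$, for every $A\subseteq M$.
\end{again}

To prove these theorems, we need a family to which Proposition~\ref{prop:sel} applies with $x=0$. The family of all finite quasi-convex sets is too large: if $o(a)=2$, then $\{0,a\}$ is quasi-convex, but the hull of $\{0,a,\pm x_n\}$ contains $a+x_n$.

\begin{definition}
A finite subset $F$ of a compact abelian group $K$ is {\em firm} if
\begin{rlist}
\item $F$ is quasi-convex, and
\item for each non-zero $a\in F$, some $\chi\in\widehat K$ interior to $F$ satisfies $\|\chi(a)\|>\frac18$.
\end{rlist}
\end{definition}

\begin{proposition}\label{prop:firm}
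Let $F$ be a firm subset of a compact abelian group $K$, and let $\{x_n\}$ be a null sequence in $K$ with $o(x_n)\geq4$ for all $n$. Then $F_n:=F\cup\{\pm x_n\}$ is firm for all large $n$.
\end{proposition}

The elements $x_n$ may well belong to $\langle F\rangle$. They become independent of $F$ in an ultrapower, where we can use a sum of two characters as in the treatment of products of cyclic groups in \cite{DL2}.

\begin{proof}
Assume the contrary, and fix a free ultrafilter $\mathcal U$ on $\N$ that contains the set of all $n$ for which $F_n$ is not firm. ``Almost all'' refers to $\mathcal U$. Let $A$ be the quotient of the abstract group $K^\N$ by the subgroup of sequences that vanish for almost all $n$. We write $[y_n]$ for the class of a sequence, and identify $K$ with the classes of constant sequences. Put
\[
x:=[x_n],\qquad m:=o(x),\qquad E:=F\cup\{\pm x\}.
\]
Since $2x_n\neq0\neq3x_n$ for all $n$, one has $4\leq m\leq\infty$. We represent each $e\in E$ as $[e_n]$, where $e_n=e$ if $e\in F$, and $e_n=\pm x_n$ if $e=\pm x$.

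{\itshape Step 1: Homomorphisms of $A$.}
If $kx=a\in K$, then $kx_n=a$ for infinitely many $n$, and so $a=0$, because $kx_n\to0$. Thus, $K\cap\langle x\rangle=\{0\}$. Consequently, for all $\chi\in\widehat K$ and $t\in I_m$, there is $h_{\chi,t}\in\Hom(A,\T)$ that extends $\chi$ and sends $x$ to $t$. If $\chi$ is interior to $F$, then $h_{\chi,t}$ is interior to $E$.

Every sequence $\psi=\{\psi_n\}$ in $\widehat K$ defines $\psi^*\in\Hom(A,\T)$ by
\[
\psi^*([y_n]):=\lim_{\mathcal U}\psi_n(y_n).
\]
These homomorphisms form a subgroup $\Gamma$. Whenever $y_n\neq0$, one can choose $\psi_n$ with $\psi_n(y_n)\notin\T_+$. Therefore, $\Gamma$ separates the points of $A$, and it is dense in $\Hom(A,\T)$. We claim that
\begin{equation}\label{eq:los}
\psi^*\text{ is interior to }E\quad\Longrightarrow\quad
\psi_n\text{ is interior to }F_n\text{ for almost all }n.
\end{equation}
Indeed, let $e\in E$. If $o(e)=\infty$, then $\|\psi^*(e)\|<\frac14$, and so $\|\psi_n(e_n)\|<\frac14$ for almost all $n$. If $o(e)=r<\infty$, then for almost all $n$, one has $re_n=0$, and $\psi_n(e_n)$ lies in the finite group $\T[r]$. Hence, for almost all $n$, the order of $e_n$ is finite and $\psi_n(e_n)=\psi^*(e)\in\T_+$. As $E$ is finite, \eqref{eq:los} follows.

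{\itshape Step 2: Almost all $F_n$ satisfy condition {\rm(ii)} of the definition.}
Let $e\in E\setminus\{0\}$. There is $h\in\Hom(A,\T)$ interior to $E$ with $\|h(e)\|>\frac18$. For $e\in F$, take $h_{\chi,0}$, with $\chi$ provided by the firmness of $F$; for $e=\pm x$, take $h_{0,t}$, with $t$ provided by Lemma~\ref{lem:cyc}(a). Both requirements on $h$ are open, and so they are met by some $\psi^*\in\Gamma$. By \eqref{eq:los}, for almost all $n$, the character $\psi_n$ is interior to $F_n$ and $\|\psi_n(e_n)\|>\frac18$. The assertion follows, as there are only finitely many $e$.

{\itshape Step 3: The contradiction.}
By Step 2 and the choice of $\mathcal U$, almost no $F_n$ is quasi-convex. Pick $z_n\in Q_K(F_n)$ such that $z_n\notin F_n$ for almost all $n$, and put $z:=[z_n]$. Then $z\notin E$. By \eqref{eq:los}, $\psi^*(z)\in\T_+$ for every $\psi^*\in\Gamma$ interior to $E$. Lemma~\ref{lem:int} now yields that $z=a+kx$ for some $a\in\langle F\rangle$ and $k\in\Z$, and that
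\begin{equation}\label{eq:key}
h_{\chi,t}(z)=\chi(a)+kt\in\T_+
\quad\text{for all }t\in I_m\text{ and all }\chi\in\widehat K\text{ interior to }F.
\end{equation}
Taking $\chi=0$, Lemma~\ref{lem:cyc}(b) shows that $kx\in\{0,\pm x\}$. So, we may assume that $k\in\{0,\pm1\}$.

Next, we show that $a\in F$. Let $\chi\in F^\pol$. Since $\chi(x_n)\to0$, for all large $n$ one has $\chi\in F_n^\pol$, and thus $\chi(z_n)\in\T_+$. As $z_n=a+kx_n$ for almost all $n$, it follows that $\chi(a)=\lim_{\mathcal U}\chi(z_n)\in\T_+$. Hence, $a\in Q_K(F)=F$.

Because $z\notin E$, both $a$ and $k$ are non-zero. The set $F$ is firm, and so, after a change of sign if necessary, some $\chi$ interior to $F$ satisfies $\chi(a)\in(\frac18,\frac14]$. By Lemma~\ref{lem:cyc}(a) and the symmetry of $I_m$, there is $t\in I_m$ with $kt\in(\frac18,\frac14]$. Then $\chi(a)+kt\in(\frac14,\frac12]$, contrary to \eqref{eq:key}.
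\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The topology of $K:=bG$ is induced by its characters, so $x_n\to0$ in $K$. Apply Proposition~\ref{prop:sel} with $x=0$, and with $\mathcal F$ the family of firm subsets of $K$. Condition (i) holds because $\{0\}$ is firm, (ii) is Proposition~\ref{prop:firm}, and (iii) holds because $\chi(x_n)\to0$. The resulting sets are quasi-convex in $bG$, and therefore in $G$.
\end{proof}

The necessity of the conditions in Theorem~\ref{thm:A} is elementary; the argument is essentially the one used in \cite{DL1} for $\T$.

\begin{lemma}\label{lem:nec}
If $\{x_n\}$ is a non-trivial quasi-convex null sequence in an abelian topological group $G$, then $G$ is MAP, and $o(x_n)\geq4$ whenever $x_n\neq0$.
\end{lemma}

\begin{proof}
Put $S:=\{0\}\cup\{\pm x_n\mid n\in\N\}$. Suppose that $g\in G$ is annihilated by every character in $S^\pol$. Then $g+S\subseteq Q_G(S)=S$, and so $g$ is an accumulation point of $S$. This forces $g=0$. The observation applies to every $g\in\rad(G)$. It also applies to every $g\in S$ of order at most $3$, because $\frac12,\pm\frac13\notin\T_+$.
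\end{proof}

\begin{corollary}\label{cor:subseq}
A null sequence in a MAP abelian group has a non-trivial quasi-convex subsequence if and only if infinitely many of its terms have order at least $4$.
\end{corollary}

\begin{proof}
A null sequence of non-zero elements takes each value only finitely often, so it is non-trivial. The statement follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) $\Rightarrow$ (ii): By Lemma~\ref{lem:nec}, $G$ is MAP, and the non-zero terms of the given sequence form a null sequence outside $G[2]\cup G[3]$.

(ii) $\Rightarrow$ (iii): There are null sequences $\{u_n\}$ and $\{v_n\}$ with $2u_n\neq0$ and $3v_n\neq0$ for all $n$. Put $x_n:=u_n$ if $3u_n\neq0$, and $x_n:=v_n$ if $3u_n=0$ and $2v_n\neq0$. In the remaining case, put $x_n:=u_n+v_n$; then $2x_n=2u_n\neq0$ and $3x_n=3v_n\neq0$. Thus, $o(x_n)\geq4$ for all $n$, and $x_n\to0$.

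(iii) $\Rightarrow$ (i) follows from Corollary~\ref{cor:subseq}.
\end{proof}

In a metrizable space, sequentially open sets are open. This gives the following special case.

\begin{corollary}
A metrizable MAP abelian group $G$ admits a non-trivial quasi-convex null sequence if and only if neither $G[2]$ nor $G[3]$ is open. In particular, every infinite subgroup of $\T$ admits one. \qed
\end{corollary}

\section{Countably infinite compact quasi-convex sets}\label{sect:count}

\begin{again}{thm:C}
Let $G$ be an abelian topological group, and put $H:=G/\rad(G)$. The following are equivalent:
\begin{rlist}
\item $G$ contains a countably infinite compact quasi-convex set;
\item $\rad(G)$ is finite, $3H\neq\{0\}$, and $H[2]$ is not sequentially open in $H$.
\end{rlist}
\end{again}

The new phenomenon in this section is that a null sequence of elements of order $3$ can give rise to a quasi-convex set once it is translated by an element of larger order. As before, we begin with finite sets.

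\begin{lemma}\label{lem:three}
Let $K$ be a compact abelian group, and let $x,u_1,\ldots,u_r\in K$ {\rm(}$r\geq0${\rm)} be such that $o(x)\geq4$, $o(u_i)=3$ for all $i$, and the sum $\langle x\rangle+\langle u_1\rangle+\cdots+\langle u_r\rangle$ is direct. Then
\[
F:=\{0,\pm x\}\cup\{\pm(x+u_i)\mid1\leq i\leq r\}
\]
is quasi-convex in $K$.
\end{lemma}

\begin{proof}
Put $m:=o(x)$, and let $z\in Q_K(F)$. By Lemma~\ref{lem:int} with $\Gamma=\widehat K$, one has $z=kx+\sum_i k_iu_i$ with $k\in\Z$ and $k_i\in\{0,1,2\}$, and $h(z)\in\T_+$ for every $h\in\Hom(K,\T)$ interior to $F$. For $t\in I_m$ and $J\subseteq\{1,\ldots,r\}$, choose $h_{t,J}\in\Hom(K,\T)$ that sends $x$ to $t$, and sends $u_i$ to $-\frac13$ if $i\in J$ and to $0$ otherwise.

Each $h_{t,\emptyset}$ is interior to $F$, because $x+u_i$ has infinite order only if $x$ does. Thus, $kx\in\{0,\pm x\}$ by Lemma~\ref{lem:cyc}(b). Replacing $z$ with $-z$ if necessary, we may assume that $k\in\{0,1\}$.

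Fix $t\in I_m\cap(\frac18,\frac14]$. Since $\|t-\frac13\|<\frac14$, every $h_{t,J}$ is interior to $F$, and so
\[
kt-\tfrac13\sum_{i\in J}k_i\in\T_+\quad\text{for every }J.
\]
If $k=0$, then singletons $J$ show that all $k_i$ vanish, that is, $z=0$. Suppose that $k=1$. As $t-\frac23\notin\T_+$, no sum $\sum_{i\in J}k_i$ equals $2$. Hence, no $k_i$ equals $2$, and at most one equals $1$. Therefore, $z\in F$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $G$ be a MAP abelian group, $x\in G$ an element of order at least $4$, and $\{y_n\}$ a null sequence of elements of order $3$. Then $\{0,\pm x\}\cup\{\pm(x+y_n)\mid n\in M\}$ is quasi-convex in $G$ for some infinite $M\subseteq\N$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:sel} to $K:=bG$ and $x_n:=x+y_n$. Let $\mathcal F$ consist of all sets described in Lemma~\ref{lem:three} for the given $x$. Condition (i) is the case $r=0$.

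For (ii), let $F\in\mathcal F$. The finitely generated group $\langle F\rangle$ has only finitely many elements of order $3$, and $\{y_n\}$ takes each value only finitely often. So, for all large $n$, one has $y_n\notin\langle F\rangle$, and thus $\langle F\rangle\cap\langle y_n\rangle=\{0\}$. For these $n$, the set $F\cup\{\pm x_n\}$ belongs to $\mathcal F$.

Finally, for each character $\chi$, the sequence $\chi(y_n)$ is null in the finite group $\T[3]$. Hence, $\chi(x_n)=\chi(x)$ for all large $n$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Every character of $G$ factors through the MAP group $H$. So, the quasi-convex subsets of $G$ are precisely the preimages of the quasi-convex subsets of $H$. We also recall that, by the Baire category theorem, a countable compact group is finite. Consequently, a countable compact subset of a topological group contains no coset of an infinite subgroup.

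(i) $\Rightarrow$ (ii): The given set contains $\rad(G)$, which is therefore finite. Its image $E$ in $H$ is countably infinite, compact, and quasi-convex. If $3H=\{0\}$, then every character in $E^\pol$ vanishes on $E$. So, $E$ contains the infinite subgroup $\langle E\rangle$, which is impossible.

Assume that $H[2]$ is sequentially open. Since $E$ is infinite, compact, and metrizable, it contains a point $x$ and distinct points $x+y_n$ with $y_n\to0$. Omitting finitely many terms, we may assume that the $y_n$ generate an infinite subgroup $L$ of $H[2]$. Let $\chi\in E^\pol$. If $\chi$ vanishes on $L$, then $\chi(x+L)=\{\chi(x)\}\subseteq\T_+$. Otherwise, $\chi(y_n)=\frac12$ for some $n$, and so both $\chi(x)$ and $\chi(x)+\frac12$ lie in $\T_+$. In this case, $\chi(x)=\pm\frac14$, and $\chi(x+L)=\{\pm\frac14\}\subseteq\T_+$. Hence, $x+L\subseteq Q_H(E)=E$, which is again impossible.

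(ii) $\Rightarrow$ (i): As $\rad(G)$ is finite, preimages of countably infinite compact subsets of $H$ are countably infinite and compact. Thus, it suffices to find the required set in $H$. If $H[3]$ is not sequentially open, then Theorem~\ref{thm:A} provides one.

Suppose that $H[3]$ is sequentially open. There is a null sequence $\{y_n\}$ in $H\setminus H[2]$, and after omitting finitely many terms, all $y_n$ have order $3$. Both $H[2]$ and $H[3]$ are proper subgroups, and no group is the union of two proper subgroups. So, $H$ has an element $x$ of order at least $4$. The quasi-convex set given by Proposition~\ref{prop:three} is countably infinite and compact.
\end{proof}

\begin{corollary}
A locally compact abelian group $G$ contains a countably infinite compact quasi-convex set if and only if $3G\neq\{0\}$ and $G[2]$ is not open.
\end{corollary}

\begin{proof}
Since $G$ is MAP, we only need to check that $G[2]$ is open if it is sequentially open. In that case, by Theorems~\ref{thm:A} and~\ref{thm:old}(a), $G$ has an open subgroup of the form $\Z_2^\kappa$ or $\Z_3^\kappa$. In the former case, $G[2]$ is open. In the latter, $\kappa$ is finite, because no null sequence in $G$ consists of elements of order $3$. Then $G$ is discrete.
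\end{proof}

\section{Minimal pseudocompact groups of exponent $\boldsymbol{p^2}$}\label{sect:psc}

\begin{again}{thm:D}
For $p\in\{2,3\}$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{rlist}
\item there is a minimal pseudocompact abelian group $G$ of exponent $p^2$ with $|pG|=\kappa$ that admits no non-trivial quasi-convex null sequence;
\item there is a pseudocompact group of cardinality $\kappa$;
\item $m(\kappa)\leq\kappa$.
\end{rlist}
\end{again}

A subset of a power of a finite discrete space is $G_\delta$-dense exactly when it projects onto every countable subproduct. In particular, the function $m$ is non-decreasing, and $m(\sigma)\geq\mathfrak c$ for infinite $\sigma$. We rely on the following known results.

\begin{theorem}\label{thm:known}
Let $\sigma$ be an infinite cardinal, and $p$ a prime.
\begin{alist}
\item {\rm(\cite{CRoss})} A topological group is pseudocompact if and only if it is a $G_\delta$-dense subgroup of a compact group.
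\item {\rm(\cite{CRob}; see also \cite{CEG})} The least size of a $G_\delta$-dense subset of any compact group of weight $\sigma$ is $m(\sigma)$. Moreover, $m(2^\sigma)\leq\sigma^\omega$.
\item {\rm(\cite[3.3]{DL3})} If $D$ is a non-zero pseudocompact {\rm(}respectively, countably compact{\rm)} abelian group of exponent $p$, then $D$ is topologically isomorphic to $pG$ for some minimal pseudocompact {\rm(}respectively, countably compact{\rm)} abelian group $G$ of exponent $p^2$.
\end{alist}
\end{theorem}

We make no claim of novelty for the next elementary lemma.

\begin{lemma}\label{lem:m}
For every infinite cardinal $\sigma$, one has $m(\sigma^\omega)=m(\sigma)$.
\end{lemma}

\begin{proof}
Let $T$ and $B$ be the sets of all finite and all infinite sequences in $\sigma$, respectively, so that $|T|=\sigma$ and $|B|=\sigma^\omega$. For $f\in\{0,1\}^T$, define $f'\in\{0,1\}^B$ by $f'(b):=\limsup_n f(b|_n)$. It suffices to show that if $X$ is $G_\delta$-dense in $\{0,1\}^T$, then $\{f'\mid f\in X\}$ is $G_\delta$-dense in $\{0,1\}^B$.

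Let $b_0,b_1,\ldots\in B$ be distinct, and let $\varepsilon_0,\varepsilon_1,\ldots\in\{0,1\}$. Choose $n_i$ such that $b_i|_{n_i}\neq b_j|_{n_i}$ for all $j<i$. The countable sets $T_i:=\{b_i|_n\mid n\geq n_i\}$ are pairwise disjoint. Thus, some $f\in X$ takes the constant value $\varepsilon_i$ on $T_i$ for each $i$. Then $f'(b_i)=\varepsilon_i$ for each $i$.
\end{proof}

As in \cite{GM}, we exclude convergent sequences by making every homomorphism from a countable subgroup into $\T$ continuous. To this end, we construct a square matrix whose rows and columns are both $G_\delta$-dense.

\begin{proposition}\label{prop:matrix}
If $p$ is a prime and $\kappa$ is an infinite cardinal with $m(\kappa)\leq\kappa$, then there is a pseudocompact abelian group $D$ of exponent $p$ and cardinality $\kappa$ that has no non-trivial null sequence.
\end{proposition}

\begin{proof}
The set $I:=\omega_1\times\kappa$ has cardinality $\kappa$, as $\kappa\geq\mathfrak c$. By Theorem~\ref{thm:known}(b), $\Z_p^I$ has a $G_\delta$-dense subset $\{f_\xi\mid\xi<\kappa\}$. Define $d_i\in\Z_p^I$ for $i\in I$ as follows: if $i=(\alpha,\xi)$ and $j=(\beta,\eta)$, then
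\[
d_i(j):=\begin{cases} f_\xi(j)&\text{if }\beta<\alpha,\\ f_\eta(i)&\text{if }\beta\geq\alpha.\end{cases}
\]
Let $J\subseteq I$ be countable, and $\varphi\in\Z_p^J$. Pick $\gamma<\omega_1$ larger than the first coordinates of all members of $J$, and pick $\zeta<\kappa$ with $f_\zeta|_J=\varphi$. Then $l:=(\gamma,\zeta)$ satisfies
\begin{equation}\label{eq:matrix}
d_l(j)=\varphi(j)\quad\text{and}\quad d_j(l)=\varphi(j)\qquad\text{for all }j\in J.
\end{equation}

Let $D$ be the subgroup generated by the $d_i$. By the first equality in \eqref{eq:matrix}, $D$ is $G_\delta$-dense in $\Z_p^I$, and so it is pseudocompact. By the second one, the $d_i$ are linearly independent over $\Z_p$, so that $|D|=\kappa$. The second equality also shows that every linear functional on the span of countably many $d_i$ is the restriction of a coordinate projection, and is therefore continuous.

A non-trivial null sequence in $D$ would lie in such a span, and it would have a linearly independent subsequence. Some linear functional takes the value $1$ on all terms of that subsequence, contrary to its continuity.
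\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) $\Rightarrow$ (ii): The group $pG$ is a continuous image of $G$, and thus it is pseudocompact.

(ii) $\Rightarrow$ (iii): By Theorem~\ref{thm:known}(a), the given group is $G_\delta$-dense in a compact group of some infinite weight $\sigma$. Thus, $m(\sigma)\leq\kappa\leq2^\sigma$ by Theorem~\ref{thm:known}(b). If $\sigma^\omega\leq\kappa$, then $m(\kappa)\leq m(2^\sigma)\leq\sigma^\omega\leq\kappa$. Otherwise, Lemma~\ref{lem:m} gives $m(\kappa)\leq m(\sigma^\omega)=m(\sigma)\leq\kappa$.

(iii) $\Rightarrow$ (i): Take $D$ from Proposition~\ref{prop:matrix}, and then $G$ with $pG\cong D$ from Theorem~\ref{thm:known}(c). If $g_n\to0$ in $G$, then the null sequence $\{pg_n\}$ takes only finitely many values, and so it is eventually zero. Hence, $G[p]$ is sequentially open, and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{remark}\label{rem:card}
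If $\mathfrak c\leq\kappa\leq2^{\mathfrak c}$, then $m(\kappa)\leq\mathfrak c^\omega\leq\kappa$. So, in any model of $\mathfrak c<\aleph_\omega\leq2^{\mathfrak c}$, the cardinal $\kappa=\aleph_\omega$ satisfies (i), although $\kappa^\omega>\kappa$. This instance is also covered by \cite{GM}.

For one that is not, consider the model, constructed from large cardinals by Gitik and Shelah \cite{GS}, in which GCH holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and $m(\aleph_\omega)=\aleph_{\omega+1}$. There, $\kappa=\aleph_{\omega+1}$ satisfies (ii), and hence (i), but no $\lambda$ satisfies $\lambda^\omega\leq\kappa\leq2^\lambda$.
\end{remark}

\begin{remark}
Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a, and Shelah \cite{HMRS} constructed in ZFC an infinite countably compact group of exponent $2$ without non-trivial convergent sequences. It is an immediate consequence of their theorem and Theorem~\ref{thm:known}(c) that Martin's Axiom can be dropped from \cite[Theorem~B]{DL3}. That is, there is a minimal countably compact abelian group $G$ of exponent $4$ such that $2G$ is infinite and $G[2]$ is sequentially open. Neither $G[2]$ nor $G[3]$ is open in this group. Thus, ``sequentially open'' cannot be replaced with ``open'' in Theorem~\ref{thm:A}, even for minimal countably compact groups.
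\end{remark}

\end{document}
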